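# Logarithmic heat kernel estimates on complete manifolds: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Wu established short time bounds and asymptotics for the gradient and the Hessian of the logarithmic heat kernel on every complete Riemannian manifold. We give a short proof of their theorem that does not pass through the compact case. It rests on one Duhamel formula for the classical parametrix, used twice. Over the whole time interval, together with an $L^2$ estimate whose weight singles out the minimizing geodesic, the formula gives the asymptotics off the cut locus. Over a short initial interval it gives a differential inequality, from which the bounds follow across the cut locus.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $n$, with distance $d$, Levi-Civita connection $\nabla$ and Laplace–Beltrami operator $\Delta$. Write $p(t,x,y)$ for the minimal heat kernel of $\frac12\Delta$. This note concerns the behaviour of $\nabla_x\log p$ and $\nabla_x^2\log p$ as $t\downarrow0$. Nothing is assumed about the curvature, and $M$ need not be stochastically complete.

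Much of the interest in these quantities comes from loop spaces. The gradient is the drift of the Brownian bridge, and a bound on it shows that the bridge is a semimartingale up to its terminal time [12]. Bounds on both derivatives enter the integration by parts formula and the functional inequalities for the bridge measure. An account of these applications is given in [7, Section 1].

## 2. Main Results

For compact manifolds, the bounds (2.1)–(2.2) below are due to Hsu [15] and to Stroock and Turetsky [25], following work of Sheu [23] on $\mathbb R^n$. The limits (2.4) are due to Bismut [4] and to Malliavin and Stroock [18]. Güneysu [12] obtained a localized gradient estimate on complete manifolds. Chen, Li and Wu [7] proved the full statement below, and Neel and Sacchelli [21] extended it to higher derivatives and to incomplete manifolds.

Denote by $\mathrm{Cut}(y)$ the cut locus of $y$, by $i(y)$ its injectivity radius, and by $B_y(r)$ the geodesic ball of radius $r$ about $y$.

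**Theorem 2.1** (Chen–Li–Wu [7]). *Let $M$ be a complete Riemannian manifold.*

**(1a)** *For each compact $K\subset M$ there is a constant $C(K)$ such that, for $x,y\in K$ and $t\in(0,1]$,*
$$|\nabla_x\log p(t,x,y)|\le C(K)\Big(\frac1{\sqrt t}+\frac{d(x,y)}t\Big),\tag{2.1}$$
$$|\nabla_x^2\log p(t,x,y)|\le C(K)\Big(\frac{d^2(x,y)}{t^2}+\frac1t\Big).\tag{2.2}$$

**(1b)** *For each $y\in M$ and $\delta<i(y)$ there are $t_0,C_1>0$ such that, for $x\in B_y(\delta)$ and $t\in(0,t_0]$,*
$$|t\nabla_x^2\log p(t,x,y)+\mathbf I_{T_xM}|\le C_1\big(d(x,y)+\sqrt t\big).\tag{2.3}$$

**(2)** *For each $y\in M$ and each compact $\tilde K\subset M\setminus\mathrm{Cut}(y)$,*
$$\lim_{t\downarrow0}\ \sup_{x\in\tilde K}\Big|t\nabla_x^k\log p(t,x,y)+\nabla_x^k\frac{d^2(x,y)}2\Big|=0,\qquad k=1,2.\tag{2.4}$$

**Remarks on the main theorem.** The proofs in [7] and [21] reduce the theorem to the compact case, which they take as known. In [7] the reduction uses a second order stochastic variation, cut-off processes and Varadhan's asymptotics. In [21] it uses path decompositions, Léandre's derivative estimates and the estimates of Bailleul and Norris [2].

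There is also a route through the expansion of $p$ off the cut locus, which Ludewig [17] obtains on complete manifolds from the Hadamard expansion of the wave kernel. To reach the cut locus one then applies Molchanov's midpoint method [20, 22], which needs logarithmic asymptotics for $p$ and its derivatives.

The proof below uses none of these results, and it covers compact and non-compact manifolds at once. Beyond the basic properties of $p$ and of the cut locus recalled in Section 3, it quotes only the interior estimate for elliptic equations and the Sobolev embedding.

## 3. Expression for the derivatives of the heat kernel

Throughout, time variables lie in $(0,1]$. The constants $C,c>0$ may change from line to line. They depend only on $M$ and on the compact sets and cut-off functions that have been fixed.

**The heat semigroup.** We use the following standard facts [11, Chapters 4, 7, 8]. The kernel $p$ is smooth, positive and symmetric. The operators $P_tf(y)=\int_Mp(t,y,z)f(z)\,dz$ satisfy
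$$P_t1\le1,\qquad P_{t-s}[p(s,x,\cdot)]=p(t,x,\cdot),\tag{3.1}$$
where $P_0$ is the identity. On $L^2(M)$ we have $P_t=e^{t\Delta/2}$, with $\Delta$ self-adjoint on a domain contained in $W^{1,2}_0(M)$. For $f\in C_c^\infty(M)$ we have $\Delta P_tf=P_t\Delta f$, and $P_tf\to f$ uniformly as $t\downarrow0$.

**The cut locus.** The set $\Omega=\{(x,z):z\notin\mathrm{Cut}(x)\}$ is open and symmetric, and contains the diagonal (see [5, Chapter III] for this paragraph). A pair $(x,z)\in\Omega$ is joined by a unique minimizing geodesic $\gamma_{xz}:[0,1]\to M$. This geodesic depends smoothly on the pair, and $(x,\gamma_{xz}(\sigma))\in\Omega$ for all $\sigma$. Let $\theta(x,z)>0$ be the volume density at $z$ in normal coordinates centred at $x$. Both $d^2$ and $\theta$ are smooth on $\Omega$. We have $\theta(x,x)=1$ and, with $r=d(x,z)$,
$$\tfrac12\Delta_zr^2=n+r\partial_r\log\theta .$$

### 3.1. The parametrix and Duhamel's formula

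Put
$$q(s,x,z)=(2\pi s)^{-n/2}e^{-d^2(x,z)/2s},\qquad L=\partial_s-\tfrac12\Delta_z,\qquad a_0=\theta^{-1/2}.$$
The last formula gives $Lq=q\,r\partial_r\log\theta/(2s)$ on $\Omega$. Hence, for smooth $a$,
$$L(q\,s^ja)=q\,s^{j-1}a_0\,(j+r\partial_r)(a/a_0)-\tfrac12q\,s^j\Delta_za .$$
Define smooth functions on $\Omega$ recursively by
$$a_j(x,z)=\tfrac12a_0(x,z)\int_0^1\sigma^{j-1}\,\frac{\Delta_za_{j-1}}{a_0}\big(x,\gamma_{xz}(\sigma)\big)\,d\sigma,\qquad j\ge1 .$$
They satisfy $a_0(j+r\partial_r)(a_j/a_0)=\frac12\Delta_za_{j-1}$. Set $N=3n+4$ and $A=\sum_{j=0}^Ns^ja_j$. The sum for $L(qA)$ then telescopes:
$$L(qA)=-\tfrac12s^Nq\,\Delta_za_N.\tag{3.2}$$

Given a compact set $S\subset\Omega$, choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open neighbourhood $U$ of the compact set
$$\{(x,\gamma_{xy}(\sigma)):(x,y)\in S,\ 0\le\sigma\le1\}\subset\Omega .$$
Put
$$E=\operatorname{supp}\chi\setminus U,\qquad H=\chi qA,\qquad R=LH,$$
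with $H$ and $R$ extended by zero to $M\times M$. The set $E$ is compact.

**Lemma 3.1.** *Let $0\le k\le2$ and $0\le j\le n$. Then*
$$|\nabla_x^kH|\le Cs^{-k}q\,\mathbf 1_{\operatorname{supp}\chi},\qquad|\Delta_z^j\nabla_x^kR|\le C\big(s^{n+2}\mathbf 1_{\operatorname{supp}\chi}+s^{-2n-3}\mathbf 1_E\big)q.\tag{3.3}$$
*If $(x,x)\in U$ and $0<\tau\le t\le1$, then, everywhere on $M$,*
$$\nabla_x^kp(t,x,\cdot)=P_{t-\tau}\big[\nabla_x^kH(\tau,x,\cdot)\big]-\int_0^\tau P_{t-s}\big[\nabla_x^kR(s,x,\cdot)\big]\,ds.\tag{3.4}$$

*Proof.* By (3.2),
$$R=-\tfrac12s^N\chi q\,\Delta_za_N-\langle\nabla_z\chi,\nabla_z(qA)\rangle-\tfrac12qA\,\Delta_z\chi .$$
The last two terms are supported in $E$. On $\operatorname{supp}\chi$, each spatial derivative of $q$ costs at most a factor $C/s$. Since $k+2j\le2n+2$, this gives (3.3).

The function $H(s,x,\cdot)$ is smooth with compact support, so integration by parts gives
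$$\frac d{ds}P_{t-s}[H(s,x,\cdot)](y)=P_{t-s}[R(s,x,\cdot)](y),\qquad0<s<t .$$
In normal coordinates at $x$, the measure $H(s,x,z)\,dz$ is the Euclidean Gaussian measure multiplied by $\chi A\theta$. This factor is bounded and continuous, and equals $1$ at $(s,z)=(0,x)$. Thus $P_{t-s}[H(s,x,\cdot)](y)\to p(t,x,y)$ as $s\downarrow0$. Integrating over $(0,\tau)$ gives (3.4) for $k=0$.

The compact set $E$ does not contain $(x,x)$. So for $x'$ near $x$, the distance $d(x',z)$ is bounded away from zero when $(x',z)\in E$. By (3.3), $R$ and its first two derivatives in $x'$ are then bounded uniformly in $s$ and $z$. As $P_t1\le1$, we may differentiate twice under the integrals. ∎

### 3.2. Comparison with the Gaussian

The main step is the following comparison, proved in Section 4.

**Proposition 3.2.** *Let $S\subset\Omega$ be compact. For $(x,y)\in S$ and $t\in(0,1]$,*
$$\big|\nabla_x^k\big(p/q-a_0\big)\big|\le Ct,\qquad k=0,1,2,\tag{3.5}$$
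*where $p$ and $q$ are evaluated at $(t,x,y)$. In particular,*
$$p\ge cq\qquad\text{and}\qquad\Big|t\nabla_x^k\log p+\nabla_x^k\frac{d^2(x,y)}2\Big|\le Ct,\quad k=1,2.\tag{3.6}$$

### 3.3. Comments

The parametrix is that of Minakshisundaram and Pleijel [19]. The statement of Proposition 3.2 is known in stronger forms: see Molchanov [20], Kannai [16], Ben Arous [3] and especially Ludewig [17, Theorem 3.1]. Lemma 4.1 below is the integral maximum principle of Aronson [1], Davies [8] and Grigor'yan [10]. Justifying a WKB approximation by a weighted energy estimate is the method of Helffer and Sjöstrand [14] for Schrödinger eigenfunctions. Passing from powers of $\Delta$ to pointwise bounds is a device found in Cheeger, Gromov and Taylor [6].

In Section 5, the splitting of the time interval goes back to [20] and is also used in [17, 22]. The inequality (5.3) resembles the gradient estimates of Hamilton [13] and of Souplet and Zhang [24].

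What we add is the way these tools are combined. The weight (4.1) makes the error from the cut-off negligible without any prior estimate on $p$. The choice of $\tau$ in Section 5 removes the need for an off-diagonal lower bound.

## 4. Weighted estimate of the remainder

**Lemma 4.1.** *Let $\psi\ge0$ be bounded and $1$-Lipschitz, and let $f\in C_c^\infty(M)$. For $0<s\le t$,*
$$\|e^{\psi^2/2t}P_{t-s}f\|_{L^2}\le\|e^{\psi^2/2s}f\|_{L^2}.$$

*Proof.* Let $u=P_{\sigma-s}f$ for $\sigma\in[s,t]$. The function $e^{\psi^2/\sigma}$ is bounded and Lipschitz, so $ue^{\psi^2/\sigma}\in W^{1,2}_0(M)$ and we may integrate by parts:
$$\frac d{d\sigma}\int u^2e^{\psi^2/\sigma}=\int\Big(u\Delta u-\frac{\psi^2u^2}{\sigma^2}\Big)e^{\psi^2/\sigma}\le-\int\Big(|\nabla u|-\frac{\psi|u|}\sigma\Big)^2e^{\psi^2/\sigma}\le0.\qquad∎$$

*Proof of Proposition 3.2.* Take $\chi,U,E,H,R$ associated with $S$ as in Section 3.1. For $(x,y)\in S$ use the weight
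$$\psi(z)=\big(d(x,y)-d(z,y)\big)^+.\tag{4.1}$$
The triangle inequality gives $\psi(z)\le d(x,z)$. Equality forces $d(x,z)+d(z,y)=d(x,y)$. In that case $z$ lies on the unique minimizing geodesic $\gamma_{xy}$, and so $(x,z)\in U$. Therefore the continuous function $d^2(x,z)-\psi^2(z)$ is positive on the compact set of triples with $(x,y)\in S$ and $(x,z)\in E$. Let $\eta>0$ be a lower bound for it there.

By (3.3), for $k\le2$ and $j\le n$,
$$e^{\psi^2(z)/2s}\,|\Delta_z^j\nabla_x^kR(s,x,z)|\le Cs^{-n/2}\big(s^{n+2}+s^{-2n-3}e^{-\eta/2s}\big)\le Cs^2 .$$
The left side vanishes for $z$ outside a fixed compact set, so its $L^2$ norm in $z$ is also at most $Cs^2$.

Let $w=\nabla_x^k(H-p)(t,x,\cdot)$. Since $x$ is fixed, we may treat $w$ componentwise in an orthonormal basis of $T_xM$. Take $\tau=t$ in (3.4) and apply $\Delta^j$, which commutes with $P_{t-s}$ on $C_c^\infty(M)$:
$$\Delta^jw=\int_0^tP_{t-s}\big[\Delta^j\nabla_x^kR(s,x,\cdot)\big]\,ds .$$
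(To justify the exchange with the time integral, pair both sides with a test function.) Minkowski's inequality and Lemma 4.1 now give
$$\|e^{\psi^2/2t}\Delta^jw\|_{L^2}\le Ct^3,\qquad j=0,\dots,n .$$
On the ball $B_y(t)$ we have $\psi^2\ge d^2(x,y)-2t\,d(x,y)$, so that $e^{-\psi^2/2t}\le Ce^{-d^2(x,y)/2t}$ there. The elliptic estimate of Lemma A.1 yields
$$|w(y)|\le Ct^{-n/2}\sum_{j=0}^n\|\Delta^jw\|_{L^2(B_y(t))}\le Ct^3q(t,x,y).$$

Near $S$ we have $H=qA$. We have thus shown that $|\nabla_x^k(p-qA)|\le Ct^3q$ on $S$ for $k\le2$. Since $|\nabla_x^i(1/q)|\le Ct^{-i}/q$ on $S$, Leibniz's rule gives $|\nabla_x^k(p/q-A)|\le Ct$. Also $|\nabla_x^k(A-a_0)|\le Ct$, and (3.5) follows.

The function $p/q$ is positive and continuous on $(0,1]\times S$, and tends uniformly to $a_0>0$ as $t\downarrow0$. Hence $p/q\ge c$. By (3.5), the first two $x$-derivatives of $\log(p/q)$ are then bounded, which is the rest of (3.6). ∎

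## 5. Proof of the Main Estimates

### 5.1. Proof of the main theorem: asymptotic estimates

Part (2) is (3.6) with $S=\tilde K\times\{y\}$.

For part (1b), apply (3.6) with $S=\overline{B_y(\delta)}\times\{y\}$, a compact subset of $\Omega$ because $\delta<i(y)$. The smooth tensor $\nabla_x^2(d^2(x,y)/2)-\mathbf I_{T_xM}$ vanishes at $x=y$, so its norm on this ball is at most $Cd(x,y)$. The left side of (2.3) is therefore at most $C(d(x,y)+t)$, and (2.3) holds with $t_0=1$. ∎

### 5.2. Proof of the main theorem: short time bounds

Enlarging $K$, we may assume that $K=\overline{B_o(\rho)}$ is a closed ball. Take $\chi,U,E,H,R$ associated with $S=\{(x,x):x\in K\}$. By compactness there is $\delta\in(0,1]$ such that
$$S_\delta:=\{(x,z):x\in K,\ d(x,z)\le\delta\}\subset U .$$

**Proposition 5.1.** *For $x,y\in K$, $t\in(0,1]$ and $k=1,2$,*
$$|\nabla_x^kp(t,x,y)|\le Ct^{-k}p(t,x,y).\tag{5.1}$$

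*Proof.* Proposition 3.2, applied to the compact set $\operatorname{supp}\chi\subset\Omega$, shows that $q\le Cp$ on that set. If $x\in K$ and $(x,z)\in E$, then $d(x,z)>\delta$. So (3.3) gives, for $x\in K$ and all $z\in M$,
$$|\nabla_x^kH(\tau,x,z)|\le C\tau^{-k}p(\tau,x,z),\qquad|\nabla_x^kR(s,x,z)|\le Cp(s,x,z)+Ce^{-\delta^2/4s}.$$
Inserting these bounds in (3.4) and using (3.1), we obtain
$$|\nabla_x^kp(t,x,y)|\le C\tau^{-k}p(t,x,y)+Ce^{-\delta^2/4\tau}\qquad\text{for every }\tau\in(0,t].\tag{5.2}$$

Fix $t$ and $y\in K$, and set
$$\ell(x)=\frac1t+\log\Big(1+\frac1{p(t,x,y)}\Big)\ge1 .$$
Choose $\tau=\delta^2/(4\ell(x))$ in (5.2). Then $\tau\le t$ and $e^{-\delta^2/4\tau}=e^{-\ell(x)}\le p(t,x,y)$. Hence
$$|\nabla_x^kp(t,x,y)|\le C\ell(x)^k\,p(t,x,y),\qquad x\in K.\tag{5.3}$$
The case $k=1$ gives $|\nabla\ell|\le|\nabla_xp|/p\le C\ell$. Thus $|\nabla\log\ell|\le C$ on $K$, uniformly in $t$ and $y$.

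Any $x\in K$ is joined to $y$, through $o$, by a path in $K$ of length at most $2\rho$. Therefore $\ell(x)\le C\ell(y)$. On the diagonal, (3.6) gives $p(t,y,y)\ge c$, so that $\ell(y)\le C/t$. Substituting $\ell(x)\le C/t$ in (5.3) proves (5.1). ∎

*Proof of part (1a).* Let $x,y\in K$. If $d(x,y)\le\delta$, then (3.6) on the compact set $S_\delta$ gives
$$|\nabla_x\log p|\le\frac{d(x,y)}t+C,\qquad|\nabla_x^2\log p|\le\frac Ct .$$
If $d(x,y)>\delta$, then (5.1) gives
$$|\nabla_x\log p|\le\frac Ct\le\frac C\delta\,\frac{d(x,y)}t,\qquad|\nabla_x^2\log p|\le\frac{|\nabla_x^2p|}p+\frac{|\nabla_xp|^2}{p^2}\le\frac C{t^2}\le\frac C{\delta^2}\,\frac{d^2(x,y)}{t^2}.$$
In both cases (2.1) and (2.2) hold. This completes the proof of Theorem 2.1. ∎

**Remark 5.2.** For $m\ge2$, the same argument with $N=3n+2m$ proves (3.5) and (5.1) for all $k\le m$. It follows that $|\nabla_x^m\log p|\le C\big(d(x,y)/t+1/\sqrt t\big)^m$ on $(0,1]\times K\times K$. This is the bound of [21] for the Laplacian of a complete manifold.

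## Appendix: Interior elliptic estimate

**Lemma A.1.** *Let $K\subset M$ be compact. There is $C$ such that, for all smooth $u$, all $y\in K$ and all $t\in(0,1]$,*
$$|u(y)|\le Ct^{-n/2}\sum_{j=0}^n\|\Delta^ju\|_{L^2(B_y(t))}.$$

*Proof.* Fix a positive $t_1<\min(1,\inf_Ki)$. It suffices to treat $t\le t_1$, since the case $t=t_1$ implies the estimate for larger $t$. Put $v(\xi)=u(\exp_y(t\xi))$ on the unit ball $B_1$ of $T_yM\cong\mathbb R^n$. In these coordinates $t^2\Delta$ becomes an operator $D$ whose ellipticity constant, and whose coefficients with all their derivatives, are bounded independently of $y$ and $t$.

For concentric balls $B'\Subset B\subset B_1$, the interior estimate [9, §6.3.1, Theorem 2] reads
$$\|v\|_{H^{m+2}(B')}\le C\big(\|Dv\|_{H^m(B)}+\|v\|_{L^2(B)}\big),$$
with $C$ depending only on $m$, the balls and those bounds. Applying it $n$ times on nested balls, and using the Sobolev embedding of $H^{2n}(B_{1/2})$ into the bounded continuous functions, we get
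$$|u(y)|=|v(0)|\le C\sum_{j=0}^n\|D^jv\|_{L^2(B_1)}\le C\sum_{j=0}^nt^{2j-n/2}\|\Delta^ju\|_{L^2(B_y(t))}.$$
Since $t\le1$, the lemma follows. ∎
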